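\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P_\sigma}
\newcommand{\Y}{\mathcal Y}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cN}{\mathcal N}
\newcommand{\p}{\partial}
\newcommand{\tw}{\widetilde w}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\title[Data Assimilation at the Dissipation Scale]{Continuous Data Assimilation for the Three Dimensional Navier-Stokes Equations at the Dissipation Scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
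We prove that the Azouani-Olson-Titi algorithm recovers a Leray-Hopf weak solution of the space periodic three dimensional Navier-Stokes equations from its Fourier modes $|k|\le\kappa$, provided the gradient of the \emph{observed} velocity is bounded pointwise by a small multiple of $\nu\kappa^2$ and the force is small at wave numbers above $\kappa/2$. Nothing is assumed about the unobserved part of the solution, which is shown to be regular after an explicit time. For a large scale flow with Reynolds number $R$, this lowers the number of modes required by earlier conditions on the data from $R^6$ to $R^{3/2}$. The threshold $\nu\kappa^2$ is optimal up to a constant factor, for any algorithm. We also obtain improved conditions for volume element observations and for no-slip boundary conditions.
\end{abstract}

\maketitle

\section{Introduction}

A forecast of a fluid flow needs an initial state, and measurements supply only its large scales. Data assimilation attempts to recover the missing small scales by feeding the measurements, over a stretch of time, into the equations of motion. The basic quantitative question is how fine the measurements have to be.

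In the method of Azouani, Olson and Titi \cite{AOT} (the \emph{AOT algorithm}), a solution of $\p_tu=F(u)$ is observed through a finite rank operator $I_h$ of resolution $h$, and one solves
\[
\p_tw=F(w)-\mu I_h(w-u)
\]
with a \emph{nudging parameter} $\mu>0$. One says that $w$ \emph{tracks} $u$ if $w-u\to0$ as $t\to\infty$. For the two dimensional Navier-Stokes equations, tracking holds for small $h$ and suitable $\mu$ \cite{AOT}, in keeping with the theory of determining modes \cite{FP}. For the three dimensional equations (3D NSE), simulations indicate that the small scales are recovered once $h$ is comparable to the dissipation length \cite{YYK,LME,CMB}.

The first rigorous result on the AOT algorithm for weak solutions of the 3D NSE is due to Biswas and Price \cite{BP}. Let $P_\kappa$ be the projection onto wave numbers at most $\kappa$, $\nu$ the viscosity, $f$ the force and $\lambda_1$ the first Stokes eigenvalue. They showed that $w$ is regular and tracks $u$, for suitable $\mu$, if $u$ is a limit of Galerkin approximations, $\kappa^2\gtrsim\lambda_1$, and
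\be\label{old}
\sup_t\|\nabla P_\kappa u(t)\|_{L^2}^2+\frac{\|f\|_{L^2}^2}{\nu^2\lambda_1}\le c\nu^2\kappa .
\ee
Balakrishna and Biswas extended this to the Boussinesq system \cite{BB1} and to nodal data \cite{BB2}, and deduced regularity criteria for $u$ itself. The most recent version \cite{BB3} still rests on \eqref{old}. This condition involves only the observations, but it is very restrictive: the whole flow may carry no more enstrophy than a single eddy of size $1/\kappa$ and Reynolds number one.

The determining wave number of Cheskidov and Dai \cite{CD} (see also \cite{CDK}) has the physically expected size. It is defined by two requirements. The gradient of the low modes must be at most $c\nu\kappa^2$ in $L^\infty$, and every dyadic block \emph{above} $\kappa$ must be small. The second requirement cannot be checked from the data. Likewise, the frequency localized regularity criteria of \cite{CS,BG,Luo} involve arbitrarily high frequencies.

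In this paper we show that, for a fixed cutoff, the requirement on the unobserved modes is unnecessary. We describe the result for modal observations on the periodic box $[0,L]^3$, assuming for the moment that $f=P_{\kappa/2}f$. Let $u$ be any Leray-Hopf weak solution such that
\be\label{new}
\sup_t\|\nabla P_\kappa u(t)\|_{L^\infty}\le c\nu\kappa^2,
\ee
where $c$ is an absolute constant. The sizes of $f$, $u(0)$ and $L$ are not otherwise restricted. Then the following hold.
\begin{itemize}
\item A variant of the AOT system, driven by the same data, has a globally regular solution which tracks $u$ exponentially fast (Theorem \ref{thm:filter}).
\item The solution $u$ is regular after an explicit time (Theorem \ref{thm:reg}).
\item For all sufficiently large $\mu$, every Leray-Hopf solution of the AOT system itself tracks $u$ exponentially fast and is eventually regular (Theorem \ref{thm:track}).
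\end{itemize}
If $c$ is replaced by a large constant, then two different steady flows can produce the same data, so that no algorithm can succeed (Theorem \ref{thm:sharp}).

By Bernstein's inequality, \eqref{old} implies \eqref{new}, up to the values of the constants. For a large scale flow with Reynolds number $R$, \eqref{old} requires $\kappa L\gtrsim R^2$, while \eqref{new} requires $\kappa L\gtrsim R^{1/2}$ (Remark \ref{rem:compare}). Heuristically, for a turbulent flow with Kolmogorov length $\eta$ and no intermittency, the two conditions read $\kappa\gtrsim L^3/\eta^4$ and $\kappa\gtrsim1/\eta$.

For volume elements and similar interpolants we prove that the unmodified AOT system is regular for all times and tracks $u$ when the $C^\alpha$ seminorm of the data is at most $c\nu h^{-1-\alpha}$ for some $0<\alpha<1$, with a matching bound on $f$ (Theorem \ref{thm:general}). For no-slip boundary conditions we obtain a condition in $L^p$, $3<p<\infty$ (Theorem \ref{thm:noslip}). We do not reach the gradient condition in these two cases, and we do not treat nodal data.

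From \cite{BP} we take the plan of building a regular field from the data and comparing it with $u$ in the energy norm, and from \cite{BB1,BB2} the idea of transferring its regularity to $u$. Their $H^1$ estimates are not available under \eqref{new}, since even the Reynolds number $\|P_\kappa u\|_{L^\infty}/(\nu\kappa)$ of a single cell may be of order $\kappa L$. We remove this large velocity by working in a frame that follows a fluid particle, a device used in \cite{CV,Vas}. A second difficulty is that the pressure costs a factor $\log(\kappa L)$ in Lipschitz estimates. The system \eqref{filter} below is designed to avoid this loss while retaining both Galilean invariance and the energy cancellation.

Section \ref{sec:prelim} collects notation and classical facts. Section \ref{sec:main} contains the regularity and tracking theorems, and Section \ref{sec:sharp} proves that the threshold is optimal.

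\section{Notation and Preliminaries}\label{sec:prelim}

Except in Section \ref{sec:noslip}, we work on $\Omega=[0,L]^3$ with periodic boundary conditions, and regard functions as defined on $\R^3$. The spaces $H$ and $V$ consist of the divergence free, mean zero fields in $L^2$ and $H^1$. We write $\PP$ for the orthogonal projection onto $H$, $A=-\PP\Delta$ and $B(u,v)=\PP(u\cdot\nabla v)$. The $L^p$ norm is $\|\cdot\|_p$ and the $L^2$ inner product is $(\cdot,\cdot)$. The 3D NSE read
\be\label{nse}
\p_tu+\nu Au+B(u,u)=f,\qquad u(0)=u_0\in H .
\ee
The letters $c,C$ denote positive constants, which are absolute unless stated otherwise. In particular they do not depend on $L$. Replacing $u$ by $(\ell/\nu)u(\ell^2t/\nu,\ell x)$, we may therefore assume that $\nu=1$ and that a chosen length $\ell$ equals $1$.

Since $(B(u,v),w)=-(B(u,w),v)$, we have, for $v=v_1+v_2$ and $\phi\in V$,
\be\label{split}
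|(B(\phi,v),\phi)|\le\|\nabla v_1\|_\infty\|\phi\|_2^2+\|v_2\|_\infty\|\phi\|_2\|\nabla\phi\|_2 .
\ee

\begin{dfn}
A \emph{Leray-Hopf solution} with force $g\in L^2_{loc}([0,\infty);H)$ is a weakly continuous $u:[0,\infty)\to H$ in $L^2_{loc}([0,\infty);V)$ which solves \eqref{nse} weakly, with $g$ in place of $f$, and satisfies
\[
\tfrac12\|u(t)\|_2^2+\nu\int_s^t\|\nabla u\|_2^2\le\tfrac12\|u(s)\|_2^2+\int_s^t(g,u)\qquad(t\ge s)
\]
for $s=0$ and almost every $s>0$. We call such times $s$ \emph{admissible}. A solution is \emph{strong}, or \emph{regular}, on an interval $J$ if $u\in L^2_{loc}(J;D(A))$ and $\p_tu\in L^2_{loc}(J;H)$.
\end{dfn}

The following facts are classical, for both periodic and no-slip boundary conditions; see \cite{Serrin,Temam,FGT}.

\begin{prop}\label{prop:classical}
Let $u$ be a Leray-Hopf solution with force $g$.
\begin{enumerate}
\item If $s$ is admissible and $v$ is a strong solution on $[s,t]$ with force $g'$, then $\tw=u-v$ satisfies
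\be\label{rel}
\tfrac12\|\tw\|_2^2\Big|_s^t+\nu\int_s^t\|\nabla\tw\|_2^2\le\int_s^t\big[(g-g',\tw)-(B(\tw,v),\tw)\big].
\ee
If $g=g'$ and $u(s)=v(s)$, then $u=v$ on $[s,t]$.
\item Let $g$ be bounded in $H$. If $s$ is admissible and $u(s)\in V$, then $u$ is strong on $[s,s+\tau]$, where $\tau>0$ depends only on $\nu$, $\Omega$ and bounds for $\|\nabla u(s)\|_2$ and $g$. Moreover, $u(t)\in D(A)$ for almost every $t$.
\end{enumerate}
\end{prop}

We also use the local theory of semilinear parabolic equations \cite[Chapters 3 and 7]{Henry}. Put $\Y=D(A^{7/8})$. This space embeds in $V\cap C(\Omega)$, so $B:\Y\times\Y\to H$ is bounded. Let $\Phi(t,\cdot):\Y\to H$ be a polynomial of degree two with bounded coefficients depending continuously on $t$. Then $\p_ty+\nu Ay=\Phi(t,y)$, $y(0)\in\Y$, has a unique maximal mild solution in $C([0,T');\Y)$, and this solution is strong. By the singular Gronwall inequality, it continues as long as $\|\Phi(t,y)\|_2/(1+\|\nabla y\|_2)$ stays bounded. All our nonlinear terms are of the form $B(v,\cdot)$, so \emph{a bound on $\|v\|_\infty$ suffices for continuation}. As $v$ has mean zero, so does a bound on its oscillation.

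\begin{lem}\label{lem:gronwall}
Let $\gamma>0$, $b\ge0$, and let $E\ge0$ be locally integrable. Suppose that $E(t)+\gamma\int_s^tE\le E(s)+b(t-s)$ for $s=s_0$ and almost every $s>s_0$, and all $t\in[s,T)$. Then $E(t)\le e^{-\gamma(t-s_0)}E(s_0)+b/\gamma$ on $[s_0,T)$.
\end{lem}

\begin{proof}
Let $s$ be one of these times and $\delta=t-s$. Then $E\ge E(t)-b\delta$ almost everywhere on $(s,t)$, and hence $E(t)\le E(s)/(1+\gamma\delta)+b\delta$. Iterate this over a partition of $[s_0,t]$ by such times, and let the mesh tend to zero.
\end{proof}

Wave vectors $k$ range over $(2\pi/L)\Z^3$. A multiplier with symbol in $C_c^\infty(\R^3)$ acts on periodic functions by convolution over $\R^3$ with a Schwartz kernel independent of $L$. Fix a smooth radial $\varphi$, supported in $\frac12\le|k|\le2$, with $\sum_{j\in\Z}\varphi(2^{-j}k)=1$ for $k\ne0$. Let $\Delta_j^\ell$ have symbol $\varphi(2^{-j}\ell k)$, and let $\Delta_j=\Delta_j^1$. Bernstein's inequalities \cite{BCD} give
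\begin{gather}
\|\Delta_j\phi\|_\infty\le C2^{3j/2}\|\Delta_j\phi\|_2\le C2^{j/2}\|\nabla\phi\|_2,\label{bern}\\
|\phi(x)-\phi(x')|\le C\sum_j\min\{1,2^j|x-x'|\}\|\Delta_j\phi\|_\infty .\label{incr}
\end{gather}

\subsection{Interpolant Operators}

\begin{dfn}
A bounded finite rank operator $I_h:H\to L^2$ is a \emph{type 1 interpolant} if
\be\label{type1}
\|\phi-I_h\phi\|_2\le c_0h\|\nabla\phi\|_2\qquad(\phi\in V).
\ee
We call it \emph{uniform} if also, for all continuous $\phi\in H$,
\be\label{unif}
\|\phi-I_h\phi\|_\infty\le c_0\sup_{|x-x'|\le h}|\phi(x)-\phi(x')| .
\ee
\end{dfn}

The modal interpolant $P_\kappa$, which retains the modes $|k|\le\kappa$, is of type 1 with $h=1/\kappa$. The volume element interpolant, which replaces $\phi$ by its average on each cube of a grid of side $h$, is uniform, and so is its mollification at scale $h$.

Fix a smooth $\theta:[0,\infty)\to[0,\pi/2]$ equal to $0$ on $[0,\frac12]$ and to $\pi/2$ on $[1,\infty)$. Let $S$ and $W$ be the multipliers with symbols $\cos\theta(|k|/\kappa)$ and $\sin\theta(|k|/\kappa)$. Then
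\[
S^2+W^2=I,\qquad S=SP_\kappa,\qquad WP_{\kappa/2}=0 .
\]
Both $S$ and $I-W$ are convolutions, at scale $1/\kappa$, with Schwartz functions of integral one. Hence $S$ is a uniform interpolant with $h=1/\kappa$, the operators $S$ and $W$ are bounded on $L^\infty$, and
\be\label{SW}
\|W\phi\|_\infty\le C\kappa^{-1}\|\nabla\phi\|_\infty,\qquad
\|\nabla S\phi\|_\infty\le C\min\{\|\nabla P_\kappa\phi\|_\infty,\|\nabla\phi\|_\infty\}.
\ee
When $\kappa=1$ we have in addition
\be\label{support}
W\Delta_j=0\ \ (j\le-2),\qquad S\Delta_j=0\ \ (j\ge1),\qquad A+S^2\ge\tfrac15(I+A).
\ee

\section{Wellposedness and the Tracking Property}\label{sec:main}

From now on $u$ is an arbitrary Leray-Hopf solution of \eqref{nse} with a time independent force $f\in H$, and $0<T\le\infty$. The AOT system is
\be\label{aot}
\p_tw+\nu Aw+B(w,w)=f-\mu\PP I_h(w-u).
\ee
By a Leray-Hopf solution of \eqref{aot} we mean a Leray-Hopf solution whose force is the right hand side. The feedback is a bounded affine map on $H$, so the Galerkin method provides one for every $\mu>0$ and $w(0)\in H$. Note that $u$ itself is such a solution.

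\subsection{An Estimate in a Moving Frame}
The following lemma bounds the nonlinear terms by velocity increments alone.

\begin{lem}\label{lem:frame}
Let $\kappa=1$, $\Sigma\in\{I,S^2\}$ and $Z_1,Z_2\in\{0,I,W,-S\}$. Let $v,z_1,z_2\in C([0,t];\Y)$ and $g\in C([0,t];L^2)$. Suppose that $y=Z_1z_1+Z_2z_2$ solves
\[
\p_sy+(A+\Sigma)y+Z_1B(v,z_1)+Z_2B(v,z_2)=\PP g,
\]
and that, for some $a_1,a_2\in[0,2]$, some continuous function $N$ and $i=1,2$,
\[
|v(s,x)-v(s,x')|\,|z_i(s,x)-z_i(s,x')|\le N(s)^2(1+|x-x'|)^{a_i}.
\]
Put $\gamma_j=c(1+4^j)$ and $\beta_j=\sum_{i:\,Z_i\Delta_j\ne0}2^j(1+2^{-j})^{a_i}$. Then, for all $j\in\Z$,
\[
\|\Delta_jy(t)\|_\infty\le Ce^{-\gamma_jt}\|\Delta_jy(0)\|_\infty
+C\int_0^te^{-\gamma_j(t-s)}\big(\|\Delta_jg(s)\|_\infty+\beta_jN(s)^2\big)\,ds .
\]
\end{lem}

\begin{proof}
The symbol $m$ of $A+\Sigma$ satisfies $m(k)\ge(1+|k|^2)/5$. On the annulus $\frac14\le|\xi|\le4$, each derivative of $\xi\mapsto m(2^j\xi)$ is $O(1+4^j)$, and the corresponding derivatives of the symbols of $\PP$, $S$, $W$ are $O(1)$, uniformly in $j$. Substitute $k=2^j\xi$ in the Fourier integral and integrate by parts six times. The resulting powers of $\tau(1+4^j)$ are absorbed by the exponential, so the kernel $\mathcal K$ of $\Delta_je^{-\tau(A+\Sigma)}Z_i\PP$ satisfies
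\[
|\mathcal K(x)|+2^{-j}|\nabla\mathcal K(x)|\le Ce^{-\gamma_j\tau}2^{3j}(1+2^j|x|)^{-6}.
\]
Consequently
\be\label{moment}
\int_{\R^3}|\nabla\mathcal K(x)|(1+|x|)^{a_i}\,dx\le Ce^{-\gamma_j\tau}2^j(1+2^{-j})^{a_i}.
\ee
Writing $\Delta_j=(\Delta_{j-1}+\Delta_j+\Delta_{j+1})\Delta_j$, we also get, after decreasing $c$,
\be\label{heat}
\|\Delta_je^{-\tau(A+\Sigma)}\PP\phi\|_\infty\le Ce^{-\gamma_j\tau}\|\Delta_j\phi\|_\infty .
\ee

Fix $x_0$. Since $v$ is bounded and continuous, there is a $C^1$ curve $X$ on $[0,t]$ with $X'(s)=v(s,X(s))$ and $X(t)=x_0$. Write $\phi^\sharp(s,x)=\phi(s,x+X(s))$. Multipliers commute with translations, and $X'\cdot\nabla y^\sharp=\sum_iZ_i\PP(X'\cdot\nabla z_i^\sharp)$. As $v$ is divergence free, it follows that
\[
\p_sy^\sharp+(A+\Sigma)y^\sharp=\PP g^\sharp-\sum_iZ_i\PP\,\nabla\cdot G_i,
\]
where
\[
G_i=\big(v^\sharp-v^\sharp(s,0)\big)\otimes\big(z_i^\sharp-z_i^\sharp(s,0)\big),\qquad |G_i(s,x)|\le N(s)^2(1+|x|)^{a_i}.
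\]
Apply $\Delta_j$ to Duhamel's formula for $y^\sharp$ and evaluate at $x=0$. The left side is $\Delta_jy(t,x_0)$. The terms with $y(0)$ and $g$ are bounded by \eqref{heat}, and those with $G_i$ by \eqref{moment}.
\end{proof}

\subsection{Global Strong Solutions and Tracking}

\subsubsection{Modal Interpolant Case}
Define
\be\label{Gamma}
\Gamma_\kappa=\sup_{0\le t<T}\|\nabla Su(t)\|_\infty+\frac1\nu\min\big\{\kappa^{1/2}\|Wf\|_2,\ \kappa^{-1}\|Wf\|_\infty\big\}.
\ee
The first term is computed from $P_\kappa u$, and the second vanishes if $f=P_{\kappa/2}f$. Our hypothesis is that, for some $\Gamma>0$,
\be\label{cond}
\Gamma_\kappa\le\Gamma\le c_1\nu\kappa^2,
\ee
where $c_1$ is a sufficiently small absolute constant. By \eqref{SW}, this covers \eqref{new}.

Given the data $d=Su$, consider the following system for an unknown $y$:
\be\label{filter}
\begin{gathered}
\p_ty+\nu Ay+WB(v,v)-SB(v,z)=Wf+\nu\kappa^2Sz,\\
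v=Sd+Wy,\qquad z=Wd-Sy .
\end{gathered}
\ee
Here $y$ is an estimate of $Wu$, and $v$ is the resulting estimate of $u$. The field $z$ measures the disagreement between $y$ and the data, so the last term in the equation is a nudging term. The change of variables $(d,y)\mapsto(v,z)$ is orthogonal, and
\be\label{inverse}
y=Wv-Sz .
\ee
On any interval where $u$ is strong, $y=Wu$ solves \eqref{filter}, with $v=u$ and $z=0$.

When $\nu=\kappa=1$ we use the norm
\[
\|y\|_*=\sup_{j\le0}2^{j/2}\|\Delta_jy\|_\infty+\sum_{j>0}\|\Delta_jy\|_\infty ,
\]
which is continuous on $\Y$ by \eqref{bern}. From \eqref{support} and \eqref{incr},
\be\label{star}
\|Wy\|_\infty\le C\|y\|_*,\qquad |Sy(x)-Sy(x')|\le C\|y\|_*|x-x'|^{1/2}.
\ee

\begin{lem}\label{lem:apriori}
There is an absolute constant $c_2\in(0,1)$ with the following property. Let $\nu=\kappa=1$, $\Gamma_\kappa\le\Gamma$ and $T'\le T$, and let $y\in C([0,T');\Y)$ solve \eqref{filter}. Suppose that $y(0)=y_1+y_2$ with $\|y_1\|_*+\|\nabla y_2\|_2\le\delta$, and that $\delta+\Gamma\le c_2$. Then
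\[
\|y(t)\|_*\le C(\delta+\Gamma)\rho(t),\qquad\rho(t)=\max\{1,t^{-1/4}\},\qquad 0<t<T'.
\]
If $y(0)=0$, then $\|y(t)\|_*\le C\Gamma$.
\end{lem}

\begin{proof}
Put $N(s)=C(\Gamma+\|y(s)\|_*)$. Since $\|\nabla Sd\|_\infty+\|Wd\|_\infty\le C\Gamma$ by \eqref{SW}, the bounds \eqref{star} give
\[
|v(x)-v(x')|\le N(1+|x-x'|),\qquad|z(x)-z(x')|\le N(1+|x-x'|)^{1/2}.
\]
By \eqref{inverse} and the identity $Sz=SWd-S^2y$, Lemma \ref{lem:frame} applies with $\Sigma=S^2$, $g=Wf+SWd$, and
\[
(Z_1,z_1,a_1)=(W,v,2),\qquad(Z_2,z_2,a_2)=(-S,z,\tfrac32).
\]
By \eqref{support}, $\beta_j\le C2^{-j/2}$ for $j\le0$ and $\beta_j\le C2^j$ for $j>0$. By \eqref{Gamma}, \eqref{bern} and \eqref{support}, $\|\Delta_jg\|_\infty\le C\Gamma2^{3j/2}$ for all $j$. Also $\|\Delta_jy_2\|_\infty\le C\delta2^{j/2}$. To sum over $j>0$, we use $\sum_{j>0}2^{3j/2}/\gamma_j\le C$ and
\[
\sum_{j>0}2^{\sigma j}e^{-\gamma_j\tau}\le C\tau^{-\sigma/2}e^{-c\tau}\qquad(\sigma=\tfrac12,1).
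\]
The result is
\[
\|y(t)\|_*\le C\delta\rho(t)+C\Gamma+C\int_0^t\big(1+(t-s)^{-1/2}\big)e^{-c(t-s)}\big(\Gamma+\|y(s)\|_*\big)^2ds .
\]
The function $Q(t)=\sup_{0<s\le t}\|y(s)\|_*/\rho(s)$ is continuous and tends to $0$ as $t\to0$. Since $\rho(s)^2\le1+s^{-1/2}$ and
\[
\sup_{t>0}\int_0^t\big(1+(t-s)^{-1/2}\big)e^{-c(t-s)}(1+s^{-1/2})\,ds<\infty,
\]
we obtain $Q\le C_1(\delta+\Gamma)+C_1Q^2$. If $4C_1^2c_2<1$, continuity forces $Q\le2C_1(\delta+\Gamma)$. When $y(0)=0$, the same argument applies with $\delta=0$ and $\rho$ replaced by $1$.
\end{proof}

\begin{thm}\label{thm:filter}
Assume \eqref{cond}. Then \eqref{filter} with $y(0)=0$ has a unique solution $y\in C([0,T);\Y)$. It is strong, and for $0\le t<T$,
\[
\|Wy(t)\|_\infty\le C\Gamma/\kappa,\qquad\|u(t)-v(t)\|_2^2\le e^{-\nu\kappa^2t/5}\|Wu_0\|_2^2 .
\]
\end{thm}

\begin{proof}
Take $\nu=\kappa=1$. By Lemma \ref{lem:apriori} and \eqref{star}, the local solution satisfies
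\be\label{vbound}
\|y\|_*+\|Wy\|_\infty+\|\nabla Sd\|_\infty\le C\Gamma .
\ee
Hence $v$ is bounded and the solution exists on $[0,T)$. As $S$ involves finitely many modes, \eqref{nse} shows that $d$ is locally Lipschitz in time. So $v$ and $z$ have the regularity of strong solutions.

Put $\zeta=Wu-y$ and $\tw=u-v$. Then
\be\label{zeta}
\tw=W\zeta,\qquad z=S\zeta,\qquad S\tw=Wz .
\ee
Let $\cN=B(u,u)-B(v,v)$ and $\mathcal M=B(v,z)+z$. Applying $W$ to \eqref{nse} and subtracting \eqref{filter} gives
\[
\p_t\zeta+A\zeta+W\cN+S\mathcal M=0 .
\]
Set $\Lambda=S\cN-W\mathcal M$, which is locally bounded in time with values in $H$. Applying $W$ and $S$ to the last equation and using $S^2+W^2=I$, we find
\[
\p_t\tw+A\tw+\cN=S\Lambda,\qquad\p_tz+Az+B(v,z)+z=-W\Lambda .
\]
The first equation says that $v$ is a strong solution of the 3D NSE with force $f-S\Lambda$. Thus \eqref{rel} holds with $g-g'=S\Lambda$. The second equation gives
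\[
\tfrac12\|z\|_2^2\Big|_s^t+\int_s^t\big(\|\nabla z\|_2^2+\|z\|_2^2\big)=-\int_s^t(\Lambda,Wz).
\]
When we add this to \eqref{rel}, the terms with $\Lambda$ cancel by \eqref{zeta}. Therefore, for admissible $s$,
\[
\tfrac12\|\zeta\|_2^2\Big|_s^t+\int_s^t\big(\|\nabla\zeta\|_2^2+\|S\zeta\|_2^2\big)\le-\int_s^t(B(\tw,v),\tw).
\]
By \eqref{split} and \eqref{vbound}, $|(B(\tw,v),\tw)|\le C\Gamma(\|\zeta\|_2^2+\|\nabla\zeta\|_2^2)$. We may assume that $C\Gamma\le\frac1{10}$, and then \eqref{support} yields
\be\label{zetaenergy}
\|\zeta(t)\|_2^2+\frac15\int_s^t\big(\|\zeta\|_2^2+\|\nabla\zeta\|_2^2\big)\le\|\zeta(s)\|_2^2 .
\ee
By Lemma \ref{lem:gronwall}, $\|\tw(t)\|_2^2\le\|\zeta(t)\|_2^2\le e^{-t/5}\|Wu_0\|_2^2$.
\end{proof}

We next transfer the bounds from $v$ to $u$.

\begin{thm}\label{thm:reg}
Assume \eqref{cond} and put
\[
t_*=\frac1{\nu\kappa^2}\Big(2+5\log_+\frac{5\kappa^5\|Wu_0\|_2^2}{\Gamma^2}\Big).
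\]
If $t_*<T$, then $u$ is regular on $[t_*,T)$, and on this interval
\be\label{ubound}
\|\nabla S^2u\|_\infty+\kappa\|W^2u\|_\infty\le C\Gamma .
\ee
If $u_0\in V$ and $\kappa^{3/2}\|\nabla Wu_0\|_2<\Gamma$, then, for any $T$, $u$ is regular on all of $[0,T)$.
\end{thm}

\begin{proof}
Take $\nu=\kappa=1$ and keep $y,\zeta$ from the previous proof. By \eqref{zetaenergy},
\[
\int_s^{s+1}\|\nabla\zeta\|_2^2\le5e^{-s/5}\|Wu_0\|_2^2
\]
for almost every $s\in[0,T-1)$, and so for all such $s$ by continuity. At $s=t_*-2$ the right side is at most $\Gamma^2$. By Proposition \ref{prop:classical}, there is an admissible $t_0\in(t_*-2,t_*-1)$ with $u(t_0)\in D(A)$ and $\|\nabla\zeta(t_0)\|_2\le\Gamma$.

After $t_0$, $u$ coincides with the maximal $\Y$-valued solution starting from $u(t_0)$. While the latter exists, $Wu$ solves \eqref{filter} with initial value $y(t_0)+\zeta(t_0)$. By \eqref{vbound}, Lemma \ref{lem:apriori} applies from time $t_0$ with $\delta=C\Gamma$. For $t<T$ it gives
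\[
\|W^2u(t)\|_\infty\le C\|Wu(t)\|_*\le C\Gamma\rho(t-t_0).
\]
Since $u=S^2u+W^2u$ and $\|\nabla S^2u\|_\infty\le C\Gamma$, the solution stays bounded and continues up to $T$. For $t\ge t_*$ we have $\rho(t-t_0)=1$, which proves \eqref{ubound}.

Under the last hypothesis, $u$ is strong on a short initial interval. There $\zeta$ is continuous in $V$, and $\|\nabla\zeta(0)\|_2<\Gamma$. We can then choose $t_0$ inside that interval.
\end{proof}

We can now treat the AOT system itself. No upper bound on $\mu$ is needed.

\begin{thm}\label{thm:track}
Assume \eqref{cond}. Let $I_h=P_K$ with $K\ge\kappa$, let $\mu\ge C_2\Gamma$ for a suitable absolute constant $C_2$, and put $\gamma=\min\{\mu,\nu K^2/2\}$. Then every Leray-Hopf solution $w$ of \eqref{aot}, with any initial value in $H$, satisfies
\[
\|w(t)-u(t)\|_2^2\le e^{-\gamma(t-s)}\|w(s)-u(s)\|_2^2
\]
for almost every $s\in[t_*,T)$ and all $t\in[s,T)$. If $T=\infty$, then $w$ tracks $u$ and is regular for all large times.
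\end{thm}

\begin{proof}
By \eqref{split}, \eqref{ubound}, Young's inequality and $\Gamma\le\nu\kappa^2$, for $t\ge t_*$ and $\phi\in V$,
\be\label{form}
|(B(\phi,u),\phi)|\le\frac\nu2\|\nabla\phi\|_2^2+\frac{C_2\Gamma}2\|\phi\|_2^2 .
\ee
This defines $C_2$. We may assume that $C_2c_1\le\frac12$, so that $\gamma\ge C_2\Gamma$. Apply \eqref{rel} to $\tw=w-u$, with $u$ as the strong solution:
\be\label{werr}
\|\tw\|_2^2\Big|_s^t+\int_s^t\big(\nu\|\nabla\tw\|_2^2+2\mu\|P_K\tw\|_2^2\big)\le C_2\Gamma\int_s^t\|\tw\|_2^2 .
\ee
The integrand on the left is at least $2\gamma\|\tw\|_2^2$, and Lemma \ref{lem:gronwall} gives the decay.

Let $T=\infty$. On $[t_*,\infty)$ the norm $\|u\|_\infty$ is bounded, and
\[
\nu\frac d{dt}\|\nabla u\|_2^2\le\|u\|_\infty^2\|\nabla u\|_2^2+\|f\|_2^2 .
\]
The energy inequality and the uniform Gronwall lemma then give a bound $\|\nabla u\|_2\le M$ there. By \eqref{werr} and the decay, $\int_{t_*}^\infty\|\nabla\tw\|_2^2<\infty$. The force in \eqref{aot} is bounded in $H$; let $\tau$ be the time in Proposition \ref{prop:classical}(2) for this force and the bound $M+1$. Every sufficiently late interval of length $\tau/2$ contains a time admissible for $w$ at which $\|\nabla w\|_2\le M+1$. Hence $w$ is strong for large times.
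\end{proof}

\begin{rem}\label{rem:compare}
In our notation, the hypothesis of \cite[Theorems 3.2 and 3.3]{BP} is
\[
\max\Big\{\frac{C'M^4}{\nu^3},\nu\lambda_1\Big\}\le\mu\le\frac{\nu K^2}4,\qquad M^2=\frac{\|f\|_2^2}{\nu^2\lambda_1}+\sup_t\|\nabla P_Ku\|_2^2 .
\]
Take $\kappa=(\mu/\nu)^{1/2}$, so that $\lambda_1^{1/2}\le\kappa\le K$. Bernstein's inequality gives $\Gamma_\kappa\le C\kappa^{3/2}M\le C(C')^{-1/4}\mu$. Thus, once the absolute constant $C'$ is large enough, Theorem \ref{thm:track} applies to the same $K$ and $\mu$.

In the other direction, consider the steady flow $u=R\nu\lambda_1^{1/2}(\sin(\lambda_1^{1/2}x_2),0,0)$ with $f=\nu\lambda_1u$ and $R$ large. The conditions of \cite{BP,BB2,BB3} require $K\gtrsim R^2\lambda_1^{1/2}$, whereas \eqref{cond} holds for $\kappa\gtrsim R^{1/2}\lambda_1^{1/2}$. The numbers of observed modes are of order $R^6$ and $R^{3/2}$.

For $I_h=P_K$ we do not claim that \eqref{cond} makes $w$ regular during the initial transient. Regularity from $t=0$ is provided by Theorem \ref{thm:filter}, and for \eqref{aot} with $I_h=S$ by Theorem \ref{thm:general}.
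\end{rem}

The modes $|k|\le\kappa$ are also asymptotically determining. Unlike in \cite{BP}, only one of the two solutions has to satisfy the condition.

\begin{thm}\label{thm:det}
Assume \eqref{cond} with $T=\infty$, and let $u'$ be any Leray-Hopf solution with force $f$. If $\|P_\kappa(u'-u)\|_2\to0$ as $t\to\infty$, then $\|u'-u\|_2\to0$.
\end{thm}

\begin{proof}
Let $\tw=u'-u$. We have $\|\nabla\tw\|_2^2\ge\kappa^2(\|\tw\|_2^2-\|P_\kappa\tw\|_2^2)$. Hence \eqref{rel} and \eqref{form} give, for almost every $s\ge t_*$,
\[
\|\tw\|_2^2\Big|_s^t+\frac{\nu\kappa^2}2\int_s^t\|\tw\|_2^2\le\nu\kappa^2\int_s^t\|P_\kappa\tw\|_2^2 .
\]
By Lemma \ref{lem:gronwall}, $\limsup_{t\to\infty}\|\tw(t)\|_2^2\le2\sup_{t\ge s}\|P_\kappa\tw(t)\|_2^2$. Now let $s\to\infty$.
\end{proof}

\subsubsection{Uniform Type 1 Interpolants}
Fix $0<\alpha<1$. For $h\ge0$ put
\[
[\phi]_{\alpha,h}=\operatorname*{ess\,sup}_{x\ne x'}\frac{|\phi(x)-\phi(x')|}{(h+|x-x'|)^\alpha}.
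\]
With $\ell=(\nu/\mu)^{1/2}$, we measure the data and the force by
\[
M_h=\ell^{-\alpha}\sup_{0\le t<T}\ \sup_{j\in\Z}\ \frac{2^{j\alpha}}{1+4^j}\big\|\Delta_j^\ell\big(I_hu(t)+f/\mu\big)\big\|_\infty .
\]
The kernel of $\Delta_j^\ell$ has integral zero, so $\|\Delta^\ell_j\phi\|_\infty\le C(h+2^{-j}\ell)^\alpha[\phi]_{\alpha,h}$. For $h\le\ell$ this gives
\be\label{Mh}
M_h\le C\Big(\sup_{0\le t<T}[I_hu(t)]_{\alpha,h}+\mu^{-1}[f]_{\alpha,h}\Big).
\ee
For volume elements with averages $\bar u_i$ on cubes centered at $x_i$, the quantity $[I_hu]_{\alpha,h}$ is comparable to $\max_{i\ne i'}|\bar u_i-\bar u_{i'}|/|x_i-x_{i'}|^\alpha$, with distances taken on the torus.

\begin{thm}\label{thm:general}
Let $I_h$ satisfy \eqref{type1} and \eqref{unif}. There is $C_3=C_3(\alpha,c_0)$ such that, if
\be\label{mucond}
C_3\nu\Big(\frac{M_h}\nu\Big)^{2/(1+\alpha)}\le\mu\le\frac\nu{C_3h^2},
\ee
then \eqref{aot} with $w(0)=0$ has a strong solution on $[0,T)$, with $[w(t)]_{\alpha,0}\le C_3M_h$. Every Leray-Hopf solution $w'$ of \eqref{aot} satisfies
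\be\label{contract}
\|w'(t)-w(t)\|_2^2\le e^{-\mu t}\|w'(0)\|_2^2\qquad(0\le t<T).
\ee
In particular $w$ is unique among Leray-Hopf solutions, and $\|u(t)-w(t)\|_2^2\le e^{-\mu t}\|u_0\|_2^2$.
\end{thm}

\begin{proof}
Constants may depend on $\alpha$ and $c_0$. Take $\nu=\ell=1$, so that $\mu=1$. By choosing $C_3$ large we make $h$ and $M_h$ as small as we wish. The local $\Y$-valued solution satisfies
\[
\p_tw+(A+I)w+B(w,w)=\PP g,\qquad g=(f+I_hu)+(w-I_hw).
\]
The function $N(t)=\sup_{s\le t}[w(s)]_{\alpha,h}$ is continuous, since $h>0$, and $N(0)=0$. By \eqref{unif}, $\|w-I_hw\|_\infty\le Ch^\alpha N$. Apply Lemma \ref{lem:frame} with $\Sigma=Z_1=I$, $v=z_1=w$, $a_1=2\alpha$, $Z_2=0$ and $z_2=0$. For all $j\in\Z$ we have
\[
2^{j\alpha}\big(1+2^j(1+2^{-j})^{2\alpha}\big)\le C(1+4^j),
\]
and therefore $2^{j\alpha}\|\Delta_jw(t)\|_\infty\le C(M_h+h^\alpha N(t)+N(t)^2)$. As $0<\alpha<1$, \eqref{incr} gives
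\[
N(t)\le\sup_{s\le t}[w(s)]_{\alpha,0}\le C\big(M_h+h^\alpha N(t)+N(t)^2\big).
\]
For small $h$ and $M_h$, continuity yields $N\le CM_h$, and then $[w]_{\alpha,0}\le CM_h$. So $w$ is bounded and exists on $[0,T)$.

Let $w_1$ be a mollification of $w$ at scale $1$. Then $\|\nabla w_1\|_\infty+\|w-w_1\|_\infty\le CM_h$. Put $\tw=w'-w$ and $E=\|\nabla\tw\|_2^2+\|\tw\|_2^2$. By \eqref{type1}, $(I_h\tw,\tw)\ge\|\tw\|_2^2-ChE$. Thus \eqref{rel} and \eqref{split} give
\[
\tfrac12\|\tw\|_2^2\Big|_s^t+\int_s^tE\le C(h+M_h)\int_s^tE\le\frac12\int_s^tE ,
\]
and \eqref{contract} follows from Lemma \ref{lem:gronwall}. For the last assertion take $w'=u$.
\end{proof}

\begin{rem}
For $\alpha\le\frac12$ and $\mu\ge\nu\lambda_1$, \eqref{bern} gives
\[
M_h\le C\ell^{-1/2-\alpha}M,\qquad M=\sup_t\|\nabla I_hu\|_2+\frac{\|f\|_2}{\nu\lambda_1^{1/2}} .
\]
So the condition $\max\{M^4/\nu^3,\nu\lambda_1\}\lesssim\mu\lesssim\nu/h^2$ of \cite[Theorems 3.5 and 3.6]{BP} implies \eqref{mucond}, up to the values of the constants. On the other hand, suppose that $\alpha=\frac13$ and that the right side of \eqref{Mh} is at most $\varepsilon^{1/3}$, as for data obeying Kolmogorov's scaling with dissipation rate $\varepsilon$. Then \eqref{mucond} holds when $(\varepsilon/\nu)^{1/2}\lesssim\mu\lesssim\nu/h^2$. This allows $h$ to be a fixed fraction of the Kolmogorov length $(\nu^3/\varepsilon)^{1/4}$.
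\end{rem}

\subsubsection{No-slip Boundary Conditions}\label{sec:noslip}
Here $\Omega\subset\R^3$ is a smooth bounded domain, $H$, $V$, $A$ refer to the no-slip condition, and $3<p<\infty$. Constants may depend on $\Omega$, $p$ and $c_0$. For $1<r<\infty$, the Stokes semigroup is bounded and analytic on solenoidal $L^r$ fields, and $\|A^{1/2}\phi\|_r\sim\|\nabla\phi\|_r$ for solenoidal $\phi\in W^{1,r}_0$ \cite{Giga1,Giga2}. We use the standard consequence
\be\label{giga}
\|\nabla^ie^{-tA}\PP g\|_p\le Ct^{-\frac i2-\frac32(\frac1r-\frac1p)}\|g\|_r\qquad(i=0,1,\quad r=p/2,\,p).
\ee
We assume that $I_h:H\to L^p$ is bounded, has finite rank, and satisfies
\be\label{typep}
\|\phi-I_h\phi\|_r\le c_0h\|\nabla\phi\|_r\qquad(\phi\in V\cap W^{1,r},\quad r=2,\,p).
\ee
For volume elements, applied to the extension of $\phi$ by zero, this is the Poincar\'e inequality. For modal data, let $P_K$ project onto the Stokes eigenvalues at most $K^2$, where $K^2\ge\lambda_1$, and take
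\[
I_h=e^{-h^2A}P_K,\qquad h^2=K^{-2}\log(eK^2/\lambda_1).
\]
Then \eqref{typep} holds. Indeed $\|\phi-e^{-h^2A}\phi\|_r\le Ch\|A^{1/2}\phi\|_r$, and since $D(A)\subset L^\infty$,
\[
\|e^{-h^2A}(I-P_K)\phi\|_r\le CKe^{-h^2K^2}\|\nabla\phi\|_2\le Ch\|\nabla\phi\|_r .
\]

\begin{thm}\label{thm:noslip}
Let $f\in H\cap L^p$ and $M_{h,p}=\sup_{0\le t<T}\|I_hu(t)+f/\mu\|_p$. There is $C_4$ such that, if
\[
C_4\nu\Big(\frac{M_{h,p}}\nu\Big)^{2p/(p-3)}\le\mu\le\frac\nu{C_4h^2},
\]
then \eqref{aot} with $w(0)=0$ has a strong solution on $[0,T)$, bounded in $W^{1,p}$. Moreover \eqref{contract} holds for every Leray-Hopf solution $w'$ of \eqref{aot}, in particular for $w'=u$.
\end{thm}

\begin{proof}
Let $\ell=(\nu/\mu)^{1/2}$. The number $\epsilon=h/\ell+\ell^{1-3/p}M_{h,p}/\nu$ is small when $C_4$ is large. On $\mathcal X=L^\infty(0,T;V\cap W^{1,p})$ use the norm $\sup_t(\|w\|_p+\ell\|\nabla w\|_p)$. Let $\mathcal Dg(t)=\int_0^te^{-(t-s)(\nu A+\mu)}\PP g(s)\,ds$. By \eqref{giga},
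\[
\|\mathcal Dg\|_{\mathcal X}\le C\mu^{-1}\ell^{3/p-3/r}\sup_t\|g\|_r\qquad(r=p/2,\,p).
\]
Using $r=p$ for the linear terms and $r=p/2$ for the bilinear one, we get
\begin{gather*}
\|\mathcal D(f+\mu I_hu)\|_{\mathcal X}\le CM_{h,p},\qquad\|\mu\mathcal D(w-I_hw)\|_{\mathcal X}\le C(h/\ell)\|w\|_{\mathcal X},\\
\|\mathcal D(w_1\cdot\nabla w_2)\|_{\mathcal X}\le C\nu^{-1}\ell^{1-3/p}\|w_1\|_{\mathcal X}\|w_2\|_{\mathcal X}.
\end{gather*}
For small $\epsilon$, the map $w\mapsto\mathcal D\big(f+\mu I_hu+\mu(w-I_hw)-w\cdot\nabla w\big)$ is thus a contraction of the ball of radius $2CM_{h,p}$. Its fixed point solves \eqref{aot}. It is strong because $W^{1,p}\subset L^\infty$, so that $w\cdot\nabla w$ is bounded in $L^2$.

Put $\tw=w'-w$ and $E=\nu\|\nabla\tw\|_2^2+\mu\|\tw\|_2^2$. By the H\"older and Gagliardo-Nirenberg inequalities,
\[
|(B(\tw,w),\tw)|\le C\|w\|_p\|\tw\|_2^{1-3/p}\|\nabla\tw\|_2^{1+3/p}\le C\epsilon E .
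\]
Also $\mu|(\tw-I_h\tw,\tw)|\le C\epsilon E$. Now \eqref{rel} and Lemma \ref{lem:gronwall} give \eqref{contract}.
\end{proof}

For a large scale flow with Reynolds number $R$, this requires $h^{-1}\gtrsim R^{p/(p-3)}\lambda_1^{1/2}$. The exponent can be taken arbitrarily close to $1$, while that in \eqref{old} is at least $2$.

\section{Optimality of the Condition}\label{sec:sharp}

We return to the periodic case and show that $c_1$ in \eqref{cond} cannot be taken large, even when the force lies entirely in the observed range.

\begin{thm}\label{thm:sharp}
There is an absolute constant $C_*$ with the following property. For all $\nu,L>0$ and $\kappa\ge C_*/L$, there are a time independent force $f=P_{\kappa/2}f$ and smooth steady solutions $u_1\ne u_2$ of \eqref{nse} such that
\[
P_\kappa u_1=P_\kappa u_2,\qquad\|\nabla P_\kappa u_1\|_\infty\le C_*\nu\kappa^2 .
\]
Hence no algorithm using only $f$ and the modes $|k|\le\kappa$ tracks both. For every $\mu>0$, the solution of \eqref{aot} with $I_h=P_\kappa$ and $w(0)=0$ tracks neither.
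\end{thm}

The solutions bifurcate from a shear flow, as in the work of Meshalkin and Sinai \cite{MS} and Yudovich \cite{Yud} on the profile $\sin x$. For that profile the unstable waves are longer than the forcing scale, whereas we need them to be much shorter. We therefore construct a different profile $U$. The role of the operator $-\p_x^2+U''/U$ is classical in inviscid stability theory; see \cite{Lin}.

\begin{lem}\label{lem:profile}
There is an odd real trigonometric polynomial $U$ of degree three such that $q=U''/U$ is smooth and even, and the lowest eigenvalue of $-\p_x^2+q$ on $\R/2\pi\Z$ is less than $-144$.
\end{lem}

\begin{proof}
For $\epsilon,\delta>0$ let
\[
U(x)=\sin x\,\big[(\cos x-\cos\delta)^2+\epsilon\delta^4/4\big].
\]
Since $U''$ is $\sin x$ times a polynomial in $\cos x$, $q$ is smooth and even. As $\delta\to0$, the odd functions $4\delta^{-5}U(\delta\sigma)$ converge on $[-1,1]$, with all derivatives, to $\sigma[(1-\sigma^2)^2+\epsilon]$. Hence, uniformly on $[-1,1]$,
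\[
\delta^2q(\delta\sigma)\to q_\epsilon(\sigma)=\frac{20\sigma^2-12}{(1-\sigma^2)^2+\epsilon}.
\]
Let $\phi(\sigma)=(1-\sigma^2)^2$ on $[-1,1]$ and $\phi=0$ elsewhere. By dominated convergence,
\[
\lim_{\epsilon\to0}\int_{-1}^1\big(\phi'^2+q_\epsilon\phi^2\big)=\int_{-1}^1(36\sigma^2-12)(1-\sigma^2)^2\,d\sigma=-\frac{256}{35}.
\]
Fix $\epsilon$ for which the integral on the left is negative. The Rayleigh quotient of $\phi(x/\delta)$ then tends to $-\infty$ as $\delta\to0$.
\end{proof}

We need two facts from degree theory \cite{Kras,Rab}. Let $\cT$ be a compact linear operator on a real Banach space.
\begin{enumerate}
\item[(i)] If $I+\cT$ is invertible, its Leray-Schauder index is $(-1)^\beta$, where $\beta$ is the total algebraic multiplicity of the eigenvalues of $\cT$ in $(-\infty,-1)$. The index is multiplicative, and locally constant in the operator norm.
\item[(ii)] (Krasnosel'skii) Let $\mathcal Q$ be continuous and compact with $\mathcal Q(\Psi)=o(\|\Psi\|)$, and let $-1/a_*$ be an eigenvalue of $\cT$ of odd algebraic multiplicity. Then $\Psi+a\cT\Psi=\mathcal Q(\Psi)$ has solutions $(a,\Psi)$ with $\Psi\ne0$ arbitrarily close to $(a_*,0)$.
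\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
The lowest eigenvalue in Lemma \ref{lem:profile} is simple. So there is a rational $m>12$ such that $m^2-\p_x^2+q$ is invertible and has exactly one negative eigenvalue.

\emph{Step 1: the steady equation.} Take $\nu=1$ and the force $f^0=(-aU''(x_2),0,0)$. For periodic $\Psi(x_1,x_2)$, the field $u^0=(aU(x_2)+\p_2\Psi,-\p_1\Psi,0)$ is a steady solution if it satisfies the vorticity equation
\be\label{steady}
\Delta^2\Psi+a\,\p_1(U''\Psi-U\Delta\Psi)=\p_2\Psi\,\p_1\Delta\Psi-\p_1\Psi\,\p_2\Delta\Psi .
\ee
For $n>0$, let $X_n$ be the space of real, mean zero $H^4$ functions with period $2\pi/n$ in $x_1$ and $2\pi$ in $x_2$ such that $\Psi(-x)=\Psi(x)$. Since $U$ is odd, applying $\Delta^{-2}$ turns \eqref{steady} into an equation $\Psi+a\cT\Psi=\mathcal Q(\Psi)$ on $X_n$. Here $\cT$ is linear and $\mathcal Q$ is quadratic. Both map $H^4$ boundedly to $H^5$, so they are compact.

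Let $E^s$ be the real space of $\psi\in H^s(\R/2\pi\Z;\mathbb C)$ with $\psi(-x)=\overline{\psi(x)}$. The space $X_n$ is the orthogonal sum of the functions independent of $x_1$, on which $\cT=0$, and of the subspaces $\{\operatorname{Re}(\psi(x_2)e^{irx_1}):\psi\in E^4\}$ for $r=n,2n,\dots$. On these, $\cT$ acts by
\[
\cT_r=ir\cL_r^{-2}U(\cL_r+q),\qquad\cL_r=r^2-\p_x^2 .
\]
For this and the other smoothing operators below, generalized eigenfunctions with nonzero eigenvalue are smooth. Multiplicities therefore do not depend on the space $E^s$ used.

\emph{Step 2: an eigenvalue of odd multiplicity.} Put $J=im\cL_m^{-1}U$ and $G=q\cL_m^{-1}$, so that $\cL_m\cT_m\cL_m^{-1}=J(I+G)$. Both operators are compact on $E^1$. With the inner product $\operatorname{Re}\int(\cL_m\psi_1)\overline{\psi_2}$ on $E^1$, the operator $J$ is skew-adjoint. Hence $I+aJ$ is invertible for every real $a$, its inverse has norm at most one, and its index is $+1$.

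As $J$ is also injective, its range is dense. The identity
\[
(I+aJ)^{-1}J=a^{-1}\big(I-(I+aJ)^{-1}\big)
\]
then shows that $(I+aJ)^{-1}\to0$ strongly as $a\to\infty$. Since $G$ is compact, $(I+aJ)^{-1}G\to0$ in norm. Now
\[
I+aJ(I+G)=(I+aJ)\big(I+G-(I+aJ)^{-1}G\big).
\]
The operator $G$ is conjugate to $\cL_m^{-1/2}q\cL_m^{-1/2}$, which is self-adjoint on $E^0$, a real form of $L^2(\R/2\pi\Z;\mathbb C)$. By the choice of $m$ and the min-max principle, $I+G$ is invertible with exactly one negative eigenvalue, so its index is $-1$. Therefore $I+aJ(I+G)$ is invertible with index $-1$ for large $a$. By (i), $\cT_m$ has a negative eigenvalue $-1/a_*$ of odd algebraic multiplicity.

\emph{Step 3: bifurcation.} The operators $\cL_r^{-1}U\cL_r$ are bounded on $E^0$ uniformly for $r\ge1$, so $\|\cT_r\|=O(1/r)$ there. Hence there is a largest multiple $n$ of $m$ for which $-1/a_*$ has odd algebraic multiplicity for $\cT_n$. Its multiplicity for $\cT$ on $X_n$ is the sum of those for $\cT_n,\cT_{2n},\dots$, and so is odd. By (ii), \eqref{steady} has a solution $\Psi\ne0$ in $X_n$ for some $a$, and $\Psi$ is smooth by elliptic regularity. It depends on $x_1$, since otherwise \eqref{steady} would give $\Delta^2\Psi=0$.

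We have obtained a fixed smooth steady solution $u^0$ which depends on $x_1$, and all of whose modes with $k_1\ne0$ have $|k_1|>12$. Its force $f^0$ has only modes $|k|\le3$. Since $m$ is rational, $u^0$ has period $2\pi b$ in each variable for some integer $b\ge1$.

\emph{Step 4: rescaling.} If $\kappa\ge12\pi b/L$, there is an integer multiple $\lambda$ of $2\pi b/L$ in $[\kappa/12,\kappa/6]$. Put
\[
u_1(x)=\nu\lambda u^0(\lambda x),\qquad f(x)=\nu^2\lambda^3f^0(\lambda x).
\]
Then $u_1$ is an $L$-periodic, mean zero steady solution of \eqref{nse}, and $f=P_{\kappa/2}f$. All modes of $u_1$ with $k_1\ne0$ have $|k|>\kappa$. A suitable translate $u_2$ of $u_1$ in the $x_1$ direction is therefore a different steady solution with the same force and the same observations. Moreover,
\[
\|\nabla P_\kappa u_1\|_\infty\le\nu\lambda^2\sum_k|k|\,|\widehat{u^0}(k)|\le C_*\nu\kappa^2 .
\]
Finally, $f$ and $P_\kappa u_1$ both have the form $(g(x_2),0,0)$. On such fields \eqref{aot} is linear, so it has a global strong solution of this form with $w(0)=0$, which is unique by \eqref{rel}. Being independent of $x_1$, it converges neither to $u_1$ nor to $u_2$.
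\end{proof}

\end{document}
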